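\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{{\rm B}}
\newcommand{\E}{{\rm E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dlog}{\operatorname{dlog}}

\title[Relative Milnor $K$-groups and linearized Steinberg relations]{Relative Milnor $K$-groups of split nilpotent extensions and linearized Steinberg relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a commutative ring $R$ with an ideal $I$ such that $I^N=0$, the integer $N!$ is invertible in $R$, and $R\to R/I$ has a ring section. Gorchinskiy and Tyurin proved that the Bloch map $K^M_{n+1}(R,I)\to\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}$ is an isomorphism if $R$ is weakly $5$-fold stable. We give a short self-contained proof, which needs only weak $4$-fold stability. The main observation is that the Steinberg symbol $\{ae^{mx},1-ae^{mx}\}$, where $x\in I$, is a polynomial of degree at most $N$ in the integer $m$. The vanishing of its linear coefficient is the relation needed to write down the inverse of the Bloch map.
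\end{abstract}

\maketitle

\section{Introduction}

The Milnor $K$-groups of a commutative ring $R$ and its modules of absolute differential forms have similar presentations. Symbols $\{u_1,\ldots,u_n\}$ are multiplicative in each entry and obey the Steinberg relation $\{a,1-a\}=0$. Logarithmic forms $\dlog u_1\wedge\ldots\wedge\dlog u_n$ are multiplicative in each entry as well, and obey the linear relation
$$
a\dlog a+(1-a)\dlog(1-a)=0\,.
$$
Near a nilpotent ideal $I\subset R$, where an exponential is available, one can hope to obtain the second relation by differentiating the first.

\medskip

Suppose that $I^N=0$, that $N!$ is invertible in $R$, and that $R\to R/I$ has a ring section. Gorchinskiy and Tyurin~\cite[Theor.\,2.10, Theor.\,2.12]{GT} proved that there is a homomorphism
$$
\B\;:\;K^M_{n+1}(R,I)\longrightarrow\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}\,,\qquad \{e^x,u_1,\ldots,u_n\}\longmapsto x\dlog u_1\wedge\ldots\wedge\dlog u_n\,,
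$$
called the Bloch map, and that it is bijective when $R$ is weakly $5$-fold stable (see Definition~\ref{def:stable}). This is an analog for Milnor $K$-groups of Goodwillie's theorem~\cite{Goo}.

We give a new proof of both statements (see Theorem~\ref{thm:exist} and Theorem~\ref{thm:main}), by carrying out the differentiation just mentioned. The proof requires only weak $4$-fold stability. In particular, it answers a question asked by Gorchinskiy and Osipov after~\cite[Theor.\,2.9]{GO}.

\medskip

We now recall the earlier work. The relative group $K_2$ was computed by van der Kallen~\cite{vdK71} for dual numbers, by Bloch~\cite{Bl75} for split nilpotent extensions of local $\Q$-algebras, and by Maazen and Stienstra~\cite{MS} when $N!$ is invertible. Dribus~\cite{Dr} combined this with van der Kallen's comparison~\cite{vdK77} of $K_2^M$ and $K_2$ to treat all $n$ for $5$-fold stable rings, a smaller class than the weakly $5$-fold stable ones. Gorchinskiy and Osipov~\cite{GO} handled dual numbers over weakly $5$-fold stable rings by a calculation with symbols. Among later results, there is a motivic proof for local $\Q$-algebras~\cite[Exam.\,7.16]{EM}, a $p$-adic analog of the Bloch map~\cite{Ty}, and a computation of the improved Milnor $K$-groups of truncated polynomial algebras over arbitrary fields~\cite{Pa}.

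To our knowledge, the only previous proof in full generality is that of~\cite{GT}. It passes to the rings $S[t_1,\ldots,t_m]/(t_1,\ldots,t_m)^N$ by means of non-filtered colimits and proves that their relative de Rham cohomology vanishes. It then studies a filtration on $K_2^M(S[[t]])$ and descends, by inductions on $m$ and $N$, to the theorem of~\cite{GO}.

None of these steps occurs below, and no result from $K$-theory is quoted. All symbols are computed in the ring $R$ itself. The argument rests on the Taylor expansion of $\log(1-ae^x)$ in $x$. Integrating this expansion shows that $\B$ respects the Steinberg relations. Substituting it into the relations $\{ae^{mx},1-ae^{mx}\}=0$ for $m=1,\ldots,N$ gives a Vandermonde system, from which we read off
\begin{equation}\label{eq:intro}
\{e^{ax},a\}+\{e^{(1-a)x},1-a\}=0\,,\qquad x\in I\,.
\end{equation}
The choice of the deformation $ae^{mx}$ matters. Its logarithm is linear in $m$, so the symbol has degree at most $N$ in $m$, and inverting $N!$ is enough. With $a+mx$ in its place, the evident bound on the degree would be $2N-2$. Once~\eqref{eq:intro} is known, the construction of the inverse of $\B$ is multilinear algebra.

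Several ingredients have predecessors. The plan of inverting $\B$ through a presentation of differential forms by units comes from Bloch~\cite{Bl73} and from~\cite{GO}. The formula for the inverse appears in~\cite{Dr}, and its $p$-adic counterpart is Kurihara's exponential homomorphism~\cite{Ku}. For dual numbers, relation~\eqref{eq:intro} is contained in~\cite[Lem.\,3.4]{GO}, and our interpolation extends the use of the substitutions $\varepsilon\mapsto-\varepsilon$ and $\varepsilon\mapsto2\varepsilon$ in~\cite[\S\,3.1]{GO}. Rescaling a nilpotent parameter is also familiar from the theory of the additive dilogarithm~\cite{BE}. Further attributions accompany the individual lemmas.

\medskip

Section~\ref{sec:prelim} fixes notation and states the two theorems. In Section~\ref{sec:exist}, we construct the Bloch map. In Section~\ref{sec:symbols}, we prove relation~\eqref{eq:intro} (see Proposition~\ref{prop:key}) and use it to map $I\otimes_R\Omega^n_R$ to $K^M_{n+1}(R,I)$. In Section~\ref{sec:main}, this map is turned into the inverse of $\B$.

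\section{Preliminaries and statements of results}\label{sec:prelim}

Rings are commutative and unital. A map is \emph{multilinear} if it is a group homomorphism in each argument, and \emph{skew-symmetric} if it changes sign when two neighboring arguments are interchanged.

\subsection{Milnor $K$-groups and differential forms}

Call an element $a$ of a ring $R$ \emph{exceptional} if both $a$ and $1-a$ lie in $R^*$. The graded ring $\bigoplus_nK_n^M(R)$ is the tensor ring of $R^*$ modulo the two-sided ideal generated by the tensors $a\otimes(1-a)$ with $a$ exceptional. No other relations are imposed. We write $\{u_1,\ldots,u_n\}$ for the class of $u_1\otimes\ldots\otimes u_n$.

Let $\Omega^n_R=\bigwedge^n_R\Omega^1_{R/\Z}$ and $\Omega^{-1}_R=0$. For $u\in R^*$, put $\dlog u=du/u$; this is a closed form. For an ideal $I\subset R$, the relative groups are
$$
K^M_n(R,I)={\rm Ker}\big(K_n^M(R)\to K_n^M(R/I)\big)\,,\qquad \Omega^n_{R,I}={\rm Ker}\big(\Omega^n_R\to\Omega^n_{R/I}\big)\,.
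$$

We will use twice the following standard property of exterior powers. If $G$ is an abelian group and $P\subset R\otimes_\Z G$ is an $R$-submodule, then for $n\geqslant1$,
\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^n_R\big((R\otimes_\Z G)/P\big)\simeq\big(R\otimes_\Z\bigwedge^n_\Z G\big)\big/\big(P\wedge\bigwedge^{n-1}_\Z G\big)\,.
\end{equation}

\subsection{Split nilpotent extensions}\label{subsec:split}

From now on, we fix an integer $N\geqslant1$, a ring $R$ in which $N!$ is invertible, an ideal $I\subset R$ with $I^N=0$, and a subring $S\subset R$ that maps isomorphically onto $R/I$. Thus
$$
R=S\oplus I\,,\qquad R^*=S^*\times(1+I)\,.
$$

For $x\in I$, put $e^x=\sum_{k=0}^{N-1}x^k/k!$. In degrees less than $N$, the usual identities for $\exp$ and $\log$ have coefficients in $\Z[1/N!]$. Hence $x\mapsto e^x$ is a group isomorphism from $I$ to $1+I$, whose inverse is the truncated logarithm $\log$. Since $Nx^{N-1}dx=d(x^N)=0$, we have
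$$
\dlog e^x=dx\,.
$$

\begin{lemma}\label{lem:gen}
Let $n\geqslant 0$.
\begin{itemize}
\item[(i)] The symbols having an entry in $1+I$ generate the group $K^M_{n+1}(R,I)$.
\item[(ii)] The classes of the forms $x\,dr_1\wedge\ldots\wedge dr_n$ with $x\in I$, $r_i\in R$ generate the group $\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By multilinearity, any element of $K^M_{n+1}(R)$ equals $\alpha+\beta$, where $\alpha$ comes from $K^M_{n+1}(S)$ and $\beta$ is a sum of symbols with an entry in $1+I$. The image of $\beta$ in $K^M_{n+1}(R/I)$ is zero. As $S\simeq R/I$, the image of $\alpha+\beta$ is zero only if $\alpha=0$.

(ii) In the same way, $\Omega^n_{R,I}$ is generated by the forms $r_0\,dr_1\wedge\ldots\wedge dr_n$ with some $r_i\in I$. If $i\geqslant1$, let $\omega$ be the product of the $dr_j$ with $j\ne0,i$. Then $r_0r_i\,\omega\in\Omega^{n-1}_{R,I}$, so $r_0\,dr_i\wedge\omega$ and $-r_i\,dr_0\wedge\omega$ have the same class.
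\end{proof}

\subsection{Main results}

We keep the assumptions of Subsection~\ref{subsec:split}, and we use the same notation for a form and for its class modulo $d\,\Omega^{n-1}_{R,I}$.

\begin{theorem}\label{thm:exist}
For each $n\geqslant0$, there is a unique homomorphism
$$
\B\;:\;K^M_{n+1}(R,I)\longrightarrow\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}\,,
$$
the Bloch map, such that for all $x\in I$, $u_1,\ldots,u_n\in R^*$, and $0\leqslant i\leqslant n$,
\begin{equation}\label{eq:B}
\B\,\{u_1,\ldots,u_i,e^x,u_{i+1},\ldots,u_n\}=(-1)^i\,x\dlog u_1\wedge\ldots\wedge\dlog u_n\,.
\end{equation}
\end{theorem}

The next notion is due to Morrow~\cite[Def.\,3.1]{Mo}.

\begin{definition}\label{def:stable}
Let $k\geqslant2$. The ring $R$ is \emph{weakly $k$-fold stable} if, whenever $r_1,\ldots,r_{k-1}\in R$, some unit $u$ makes all the sums $u+r_1,\ldots,u+r_{k-1}$ units.
\end{definition}

The condition gets stronger as $k$ grows. For any $k\geqslant2$, it implies that every element of $R$ is a difference of two units.

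\begin{theorem}\label{thm:main}
If $R$ is weakly $4$-fold stable, in particular if it is weakly $5$-fold stable, then the Bloch map is an isomorphism for every $n\geqslant0$.
\end{theorem}

Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. For $N=1$ both groups vanish, and for $n=0$ the Bloch map is the isomorphism $\log\colon1+I\to I$. So in the proofs we assume that $N\geqslant2$ and $n\geqslant1$. In particular, $2$ is invertible in~$R$.

\begin{remark}
Let $S$ be weakly $4$-fold stable with $\frac12\in S$, and take $R=S[\varepsilon]$, where $\varepsilon^2=0$. Then $R$ is weakly $4$-fold stable too, and the target of $\B$ is $\Omega^n_S$ (see~\cite[Exam.\,2.9]{GT}). Thus $K^M_{n+1}\big(S[\varepsilon],(\varepsilon)\big)\simeq\Omega^n_S$, which is the case left open in~\cite{GO}.
\end{remark}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

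A direct construction of $\B$ is sketched at the end of~\cite[\S\,3.4]{GT}. We follow that outline, with an explicit primitive in place of the vanishing of de Rham cohomology.

\subsection{Extension lemma}

The following lemma is the means by which the splitting enters. It will be applied to $R^*=S^*\times(1+I)$ in order to define $\B$, and to $R=S\oplus I$ in order to define its inverse.

\begin{lemma}\label{lem:ext}
Let $G=G_0\oplus G_1$ and $A$ be abelian groups. Let $\varphi\colon G_1\times G^n\to A$ be a multilinear map that is skew-symmetric in the last $n$ arguments and satisfies
$$
\varphi(x,y,g_2,\ldots,g_n)=-\varphi(y,x,g_2,\ldots,g_n)\qquad\text{for }x,y\in G_1,\ g_i\in G\,.
$$
Then $\varphi$ extends to a skew-symmetric multilinear map $G^{n+1}\to A$ that vanishes on $G_0^{n+1}$.
\end{lemma}
\begin{proof}
It suffices to treat tuples $(g_0,\ldots,g_n)$ with every entry in $G_0$ or in $G_1$. Assign to such a tuple the value $0$ if all its entries are in $G_0$, and the value
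$$
(-1)^i\varphi(g_i,g_0,\ldots,g_{i-1},g_{i+1},\ldots,g_n)
$$
if $g_i\in G_1$. When $g_i,g_j\in G_1$ with $i<j$, the two prescriptions are $(-1)^{i+j-1}\varphi(g_i,g_j,\ldots)$ and $(-1)^{i+j}\varphi(g_j,g_i,\ldots)$, the remaining entries being kept in their order. These agree by assumption. The value is multilinear on each product of copies of $G_0$ and $G_1$, and it changes sign when two neighboring entries are interchanged.
\end{proof}

\subsection{Taylor formula}

Define rational functions $f_k\in\Z[t,(1-t)^{-1}]$ by
$$
f_1(t)=-\frac t{1-t}\,,\qquad f_{k+1}(t)=t\,f_k'(t)\,.
$$

\begin{lemma}\label{lem:taylor}
Let $a\in R$ be exceptional, let $x\in I$, and put $y=\sum_{k=1}^{N-1}f_k(a)\,x^k/k!$. Then
\begin{itemize}
\item[(i)] $1-ae^x=(1-a)e^y$;
\item[(ii)] the form $x\dlog(1-a)-y\dlog(ae^x)$ belongs to $dI$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Consider the power series $L(z)=\log\big((1-te^z)/(1-t)\big)$ over $\Q[t,(1-t)^{-1}]$. It has no constant term, and its $k$-th derivative is $f_k(te^z)$ for $k\geqslant1$. Hence $L(z)=\sum_{k\geqslant1}f_k(t)z^k/k!$. Modulo $z^N$, the identity $1-te^z=(1-t)e^{L(z)}$ involves only coefficients from the subring $\Z[1/N!,t,(1-t)^{-1}]$. So we may substitute $t=a$, $z=x$.

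(ii) Put $F=\sum_{k=1}^{N-1}f_k(a)\,x^{k+1}/(k+1)!\in I$. We have $d\big(f_k(a)\big)=f_{k+1}(a)\dlog a$ and $f_1(a)\dlog a=\dlog(1-a)$. Since $x^N=0$, it follows that
$$
dF=y\,dx+\big(y-f_1(a)x\big)\dlog a=y\dlog(ae^x)-x\dlog(1-a)\,.\qedhere
$$
\end{proof}

\subsection{Construction of the Bloch map}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Uniqueness follows from Lemma~\ref{lem:gen}(i). Given units $u_2,\ldots,u_n$, write $\eta=\dlog u_2\wedge\ldots\wedge\dlog u_n$ (so $\eta=1$ if $n=1$). This form is closed, whence
\begin{equation}\label{eq:exact}
dI\wedge\eta=d(I\eta)\subset d\,\Omega^{n-1}_{R,I}\,.
\end{equation}
Define a multilinear map
$$
\varphi\;:\;(1+I)\times(R^*)^n\longrightarrow\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}\,,\qquad(e^x,u_1,\ldots,u_n)\longmapsto x\dlog u_1\wedge\eta\,.
$$
It is skew-symmetric in the last $n$ arguments, and by~\eqref{eq:exact},
$$
\varphi(e^x,e^y,u_2,\ldots,u_n)+\varphi(e^y,e^x,u_2,\ldots,u_n)=d(xy)\wedge\eta=0\,.
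$$
By Lemma~\ref{lem:ext}, it extends to a skew-symmetric multilinear map $\Phi$ on $(R^*)^{n+1}$ that vanishes on $(S^*)^{n+1}$.

We claim that $\Phi(u,1-u,u_2,\ldots,u_n)=0$ for every exceptional $u$. We may assume that each $u_i$ lies in $S^*$ or in $1+I$. If some $u_i$ lies in $1+I$, move it to the first place. The resulting form contains the factor $\dlog u\wedge\dlog(1-u)$, which is zero.

Suppose now that all $u_i$ lie in $S^*$. Write $u=ae^x$ with $a\in S^*$, $x\in I$. Projecting $1-u$ to $S$ shows that $1-a\in S^*$, and $1-u=(1-a)e^y$ with $y$ as in Lemma~\ref{lem:taylor}. Omitting the arguments $u_2,\ldots,u_n$, we get
\begin{align*}
\Phi(u,1-u)&=\Phi(a,1-a)+\Phi(e^x,1-a)+\Phi(u,e^y)\\
&=0+\big(x\dlog(1-a)-y\dlog u\big)\wedge\eta\,.
\end{align*}
This vanishes by Lemma~\ref{lem:taylor}(ii) and~\eqref{eq:exact}, which proves the claim.

By skew-symmetry, $\Phi$ kills the Steinberg relations in all positions. So it defines a homomorphism on $K^M_{n+1}(R)$, whose restriction $\B$ to $K^M_{n+1}(R,I)$ satisfies~\eqref{eq:B}.
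\end{proof}

\section{Symbols from differential forms}\label{sec:symbols}

In this section and the next one, $R$ is weakly $4$-fold stable.

\subsection{Signs}

For weakly $5$-fold stable rings, all symbols are skew-symmetric (see \cite[Lem.\,3.6]{Mo}, which adapts~\cite[Lem.\,3.2]{NS}). We need this only up to $2$-power torsion, and a variant of the same argument gives it with one unit fewer.

\begin{lemma}\label{lem:sign}
A symbol having an entry in $1+I$ changes sign when two neighboring entries are interchanged. Moreover, $\{e^x,u_1,\ldots,u_n\}=0$ if $x\in I$ and $u_i=u_{i+1}$ for some $i$.
\end{lemma}
\begin{proof}
If $a$ is exceptional, then so is $a^{-1}$, and $-a=(1-a)/(1-a^{-1})$. Hence
$$
2\{a,a\}=2\{a,-a\}=2\{a,1-a\}+2\{a^{-1},1-a^{-1}\}=0\,.
$$
Given $u\in R^*$, choose a unit $s$ such that $s-1$, $s-u$, $s-u^{-1}$ are units. Then $s$, $s/u$, $su$ are exceptional. Doubling the identity
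$$
\{su,su\}+\{s/u,s/u\}=2\{s,s\}+2\{u,u\}\,,
$$
we obtain $4\{u,u\}=0$. Applying this to $u$, $v$, and $uv$ gives $4\big(\{u,v\}+\{v,u\}\big)=0$ for all $u,v\in R^*$. Both assertions follow, because a symbol with an entry $e^x$ is four times the symbol with $e^{x/4}$ in that place.
\end{proof}

\subsection{Linearization of the Steinberg relation}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
For every exceptional $a\in R$ and every $x\in I$, we have
$$
\{e^{ax},a\}+\{e^{(1-a)x},1-a\}=0\qquad\text{in }K_2^M(R)\,.
$$
\end{proposition}
\begin{proof}
Put $y_k=f_k(a)\,x^k/k!$. For an integer $m$, Lemma~\ref{lem:taylor}(i) applied to $mx$ gives
$$
1-ae^{mx}=(1-a)\prod_{k=1}^{N-1}(e^{y_k})^{m^k}\,.
$$
Expand the Steinberg relation for $ae^{mx}$ by bilinearity, using that $\{a,1-a\}=0$:
$$
0=\{ae^{mx},1-ae^{mx}\}=m\{e^x,1-a\}+\sum_{k=1}^{N-1}m^k\{a,e^{y_k}\}+\sum_{k=1}^{N-1}m^{k+1}\{e^x,e^{y_k}\}\,.
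$$
The right hand side has the form $\sum_{k=1}^Nm^kc_k(x)$, where the elements $c_k(x)\in K_2^M(R)$ do not depend on $m$, and
$$
c_1(x)=\{e^x,1-a\}+\{a,e^{-ax/(1-a)}\}\,.
$$
Take $m=1,\ldots,N$. The integer matrix $(m^k)_{1\leqslant m,k\leqslant N}$ has determinant $\Delta=1!\,2!\cdots N!$, so multiplication by its adjugate yields $\Delta\,c_1(x)=0$. This holds for all $x\in I$. Since $c_1$ is additive in $x$ and $\Delta$ is invertible in $R$, we conclude that
$$
c_1(x)=\Delta\,c_1(x/\Delta)=0\,.
$$
Finally, $c_1\big((1-a)x\big)=\{e^{(1-a)x},1-a\}-\{a,e^{ax}\}$, and $-\{a,e^{ax}\}=\{e^{ax},a\}$ by Lemma~\ref{lem:sign}.
\end{proof}

\subsection{Exponential map}

Presentations of the following kind are well known, see \cite[Lem.\,4.2]{BK} and~\cite[\S\,3.2]{GO}. We include a proof of the version that we need.

\begin{lemma}\label{lem:forms}
The map $r\otimes u\mapsto r\dlog u$ induces an isomorphism $(R\otimes_\Z R^*)/P\simeq\Omega^1_R$, where $P$ is the $R$-submodule generated by the elements $a\otimes a+(1-a)\otimes(1-a)$ with $a$ exceptional.
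\end{lemma}
\begin{proof}
The map kills $P$ because $da+d(1-a)=0$. It is surjective because units generate $R$ additively. Let us construct a left inverse.

Put $M=(R\otimes_\Z R^*)/P$, and for $u\in R^*$ let $\delta(u)\in M$ be the class of $u\otimes u$. Then $\delta(uv)=u\,\delta(v)+v\,\delta(u)$. If $u$, $v$, and $w=u+v$ are units, then $a=u/w$ is exceptional and
\begin{equation}\label{eq:add}
\delta(u)+\delta(v)=\delta(wa)+\delta\big(w(1-a)\big)=w\big(\delta(a)+\delta(1-a)\big)+\delta(w)=\delta(u+v)\,.
\end{equation}
For $r\in R$, choose a unit $u$ such that $u+r$ is a unit, and put $\partial r=\delta(u+r)-\delta(u)$. If $v$ is another choice and $u-v$ is a unit, then both choices give the same value, since by~\eqref{eq:add},
$$
\delta(u+r)-\delta(v+r)=\delta(u-v)=\delta(u)-\delta(v)\,.
$$
For arbitrary choices $u$ and $v$, weak $4$-fold stability provides a unit $w$ such that $w+r$, $w-u$, $w-v$ are units, and we compare each of them with $w$. So $\partial r$ is well defined.

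Choosing a unit $u$ such that $u+r$ and $u+r+r'$ are units, we see that $\partial(r+r')=\partial r+\partial r'$. By~\eqref{eq:add}, $\partial$ agrees with $\delta$ on units. Hence $\partial$ satisfies the Leibniz rule on units, and by additivity on all of $R$. The $R$-linear map $\Omega^1_R\to M$, $dr\mapsto\partial r$, sends $r\dlog u$ to the class of $r\otimes u$, as required.
\end{proof}

\begin{proposition}\label{prop:exp}
There is a homomorphism $\E\colon I\otimes_R\Omega^n_R\to K^M_{n+1}(R,I)$ such that
$$
\E(x\otimes\dlog u_1\wedge\ldots\wedge\dlog u_n)=\{e^x,u_1,\ldots,u_n\}\,.
$$
For all $x,y\in I$ and $r_2,\ldots,r_n\in R$, it satisfies
\begin{equation}\label{eq:swap}
\E(x\otimes dy\wedge dr_2\wedge\ldots\wedge dr_n)=-\E(y\otimes dx\wedge dr_2\wedge\ldots\wedge dr_n)\,.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:forms} and~\eqref{eq:wedge}, the group $I\otimes_R\Omega^n_R$ is the quotient of $I\otimes_\Z\bigwedge^n_\Z R^*$ by the subgroup generated by the elements
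$$
ax\otimes(a\wedge u_2\wedge\ldots\wedge u_n)+(1-a)x\otimes\big((1-a)\wedge u_2\wedge\ldots\wedge u_n\big)\,,
$$
where $x\in I$, $u_i\in R^*$, and $a$ is exceptional. The symbol $\{e^x,u_1,\ldots,u_n\}$ defines a homomorphism on $I\otimes_\Z\bigwedge^n_\Z R^*$ by Lemma~\ref{lem:sign}, and this homomorphism kills the above elements by Proposition~\ref{prop:key}. This gives $\E$.

To prove~\eqref{eq:swap}, we may assume by additivity that $r_2,\ldots,r_n$ are units. Put $v=r_2\cdots r_n$ and $\eta=\dlog r_2\wedge\ldots\wedge\dlog r_n$. Then $dr_2\wedge\ldots\wedge dr_n=v\eta$ and $dv\wedge\eta=0$. Therefore
\begin{align*}
\E(x\otimes dy\wedge v\eta)&=\E(vx\otimes dy\wedge\eta)=\{e^{vx},e^y,r_2,\ldots,r_n\}\,,\\
\E(y\otimes dx\wedge v\eta)&=\E\big(y\otimes d(vx)\wedge\eta\big)=\{e^y,e^{vx},r_2,\ldots,r_n\}\,.
\end{align*}
These two symbols are opposite by Lemma~\ref{lem:sign}.
\end{proof}

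\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Passing to forms modulo exact forms}

By~\eqref{eq:swap}, Lemma~\ref{lem:ext} applies to the decomposition $R=S\oplus I$. It gives a skew-symmetric multilinear map $\Psi\colon R^{n+1}\to K^M_{n+1}(R,I)$ that vanishes on $S^{n+1}$ and satisfies
\begin{equation}\label{eq:Psi}
\Psi(x,r_1,\ldots,r_n)=\E(x\otimes dr_1\wedge\ldots\wedge dr_n)\,,\qquad x\in I,\ r_i\in R\,.
\end{equation}

\begin{lemma}\label{lem:descend}
The rule $r_0\,dr_1\wedge\ldots\wedge dr_n\mapsto\Psi(r_0,\ldots,r_n)$ defines a homomorphism
$$
\overline\Psi\;:\;\Omega^n_R/d\,\Omega^{n-1}_R\longrightarrow K^M_{n+1}(R,I)\,.
$$
\end{lemma}
\begin{proof}
The module $\Omega^1_R$ is the quotient of $R\otimes_\Z R$ by the Leibniz relations. So by~\eqref{eq:wedge}, the rule is well defined on $\Omega^n_R$ provided that $\Psi$ is alternating in the last $n$ arguments and
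\begin{equation}\label{eq:leibniz}
\Psi(a,bc,r_2,\ldots,r_n)=\Psi(ab,c,r_2,\ldots,r_n)+\Psi(ac,b,r_2,\ldots,r_n)
\end{equation}
for all $a,b,c,r_i\in R$. The first condition follows from skew-symmetry, since $\Psi(r_0,\ldots,r_n)=2\Psi(r_0/2,r_1,\ldots,r_n)$. By skew-symmetry again, \eqref{eq:leibniz} is equivalent to
\begin{equation}\label{eq:cyclic}
\Psi(a,bc,r_2,\ldots,r_n)+\Psi(b,ca,r_2,\ldots,r_n)+\Psi(c,ab,r_2,\ldots,r_n)=0\,,
\end{equation}
which is symmetric in $a,b,c$. We may assume that each of $a,b,c,r_2,\ldots,r_n$ lies in $S$ or in~$I$. There are three cases.

If all these elements lie in $S$, then every term vanishes.

If one of $a,b,c$ lies in $I$, we may assume that it is $a$. Then $ab,ac\in I$, and~\eqref{eq:leibniz} follows from~\eqref{eq:Psi} and the equality $a\otimes d(bc)=ab\otimes dc+ac\otimes db$ in $I\otimes_R\Omega^1_R$.

If some $r_i$ lies in $I$, move it to the first place in each term of~\eqref{eq:cyclic}. Then~\eqref{eq:cyclic} follows from~\eqref{eq:Psi} and the equality
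$$
da\wedge d(bc)+db\wedge d(ca)+dc\wedge d(ab)=0\,.
$$

Thus the rule is well defined on $\Omega^n_R$. It sends an exact form $dr_1\wedge\ldots\wedge dr_n$ to
$$
\Psi(1,r_1,r_2,\ldots,r_n)=-\Psi(r_1,1,r_2,\ldots,r_n)\,,
$$
which vanishes because $d1=0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\B'$ be the composition of the natural map
$$
\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}\longrightarrow\Omega^n_R/d\,\Omega^{n-1}_R
$$
with $\overline\Psi$. By~\eqref{eq:Psi}, we have $\B'(x\omega)=\E(x\otimes\omega)$ for all $x\in I$ and $\omega\in\Omega^n_R$. Together with~\eqref{eq:B}, this shows that $\B$ and $\B'$ interchange the elements
$$
\{e^x,u_1,\ldots,u_n\}\qquad\text{and}\qquad x\dlog u_1\wedge\ldots\wedge\dlog u_n\,,
$$
where $x\in I$ and $u_i\in R^*$. The elements on the left generate $K^M_{n+1}(R,I)$ by Lemma~\ref{lem:gen}(i) and Lemma~\ref{lem:sign}. Those on the right generate $\Omega^n_{R,I}/d\,\Omega^{n-1}_{R,I}$ by Lemma~\ref{lem:gen}(ii), since units generate $R$ additively. Hence $\B'$ is inverse to $\B$.
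\end{proof}

\end{document}
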